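\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage{mathrsfs}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coroll}{Corollary}
\newtheorem{lemma}{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\intv}[2]{\llbracket #1,#2 \rrbracket}

\title[A short proof of CFTP for one-dimensional PCA]{A short proof of coupling from the past for exponentially ergodic one-dimensional probabilistic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'erard proved that a one-dimensional probabilistic cellular automaton which is exponentially ergodic and has positive rates can be realized by a local coupling-from-the-past flow whose coalescence time has an exponential tail. We give a short proof of this theorem. It rests on an elementary fact: the product of two Markov kernels with small Dobrushin coefficients can be realized by a random map which is constant with high probability, however large the state spaces are. This replaces the hierarchical construction of the original proof. A finite-size criterion for exponential ergodicity, and stability under perturbations, follow at no extra cost.
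\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and the main result}

Let $\A$ be a finite alphabet and $\K$ a Markov kernel from $\A^{\{-1,0,1\}}$ to $\A$. We write $\intv{x}{y}=[x,y]\cap\Z$, and $\pi_I$ for the restriction of a configuration to a set $I$ of sites. The {\it probabilistic cellular automaton} (PCA) with kernel $\K$ is the Markov chain $(X_t)$ on $\A^{\Z}$ in which, given $X_{t-1}$, the variables $X_t(x)$, $x\in\Z$, are independent with laws $\K(\pi_{\intv{x-1}{x+1}}(X_{t-1}),\cdot)$. It has {\it positive rates} if, for some letter $w\in\A$,
\begin{equation}\label{e:rates}
\kappa:=\min_{\mathbf v}\K(\mathbf v,w)>0 .
\end{equation}
It is {\it exponentially ergodic} if there are a probability measure $\mu$ on $\A^\Z$ and constants $a,b>0$ such that, for every initial configuration, every $t\ge0$ and every finite $I\subset\Z$,
\begin{equation}\label{e:ergod}
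\dtv\big(\mathrm{Law}(\pi_I(X_t)),\pi_I(\mu)\big)\le a|I|e^{-bt}.
\end{equation}

Coupling from the past (CFTP, see \cite{ProWil}) asks for more: all initial configurations should be run together, and should all lead to the same value at a given site. Let $0=t_0>t_1>\cdots$ be integers. A CFTP {\it flow} is a sequence of random finite-range maps $\Phi_n=\Phi_{t_n}^{t_{n+1}}:\A^\Z\to\A^\Z$, $n\ge0$, such that, for all $n\ge 1$ and $\xi\in\A^\Z$,
$$\big(\xi,\ \Phi_{n-1}(\xi),\ \ldots,\ \Phi_0\circ\cdots\circ\Phi_{n-1}(\xi)\big)$$
is distributed as $(X_{t_n},X_{t_{n-1}},\ldots,X_{t_0})$ started from $X_{t_n}=\xi$. Its {\it coalescence time} at $x\in\Z$ is
$$T_x=\inf\{n\ge1;\ \pi_{\{x\}}\circ\Phi_0\circ\cdots\circ\Phi_{n-1}\mbox{ is constant}\}.$$
Our purpose is to give a short proof of the main theorem of \cite{Ber}.

\begin{theo}[B\'erard]\label{t:main}
Every exponentially ergodic one-dimensional PCA with positive rates admits, for some integer $L\geq 1$, a CFTP flow with $t_n=-nL$ such that:
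\begin{itemize}
\item[(i)] there are $c,d>0$ with $\P(T_x>t)\le ce^{-dt}$ for all $x\in\Z$ and $t\ge0$;
\item[(ii)] the maps $\Phi_n$, $n\ge0$, are i.i.d.;
\item[(iii)] for some i.i.d.\ family $(V_y)_{y\in\frac12\Z}$ and some measurable function $F$, one has, for all $k\in\Z$ and $\xi\in\A^\Z$,
$$\pi_{\intv{2Lk-L}{2Lk+L}}(\Phi_0(\xi))=F\big(V_{k-1/2},V_k,V_{k+1/2},\pi_{\intv{2L(k-1)}{2L(k+1)}}(\xi)\big).$$
\end{itemize}
\end{theo}

For monotone PCA, such a flow can be built from single-site updates \cite{vdBSte}; other sufficient conditions are given in \cite{BusMaiMar,MarSabTaa}. Single-site updates do not suffice in general \cite{Ber2}. We know of no earlier proof of Theorem \ref{t:main} other than that of \cite{Ber}.

\subsection{Consequences}

The proof goes through a number $\varepsilon(h)$, defined in \eqref{e:eps} below, which is computed from finitely many finite stochastic matrices and involves no choice of coupling. This gives a variant of the finite-size criterion of \cite{Ber}, and the stability result of that paper then follows by continuity.

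\begin{coroll}\label{c:perturb}
A one-dimensional PCA with positive rates is exponentially ergodic if and only if $\varepsilon(h)<1/18$ for some $h\ge1$. Consequently, the kernels of exponentially ergodic PCA with positive rates form an open set.
\end{coroll}

\subsection{Discussion}

Assumption \eqref{e:ergod} compares initial configurations two at a time, whereas a flow has to couple all of them at once. In \cite{Ber}, passing from the first kind of statement to the second costs a factor exponential in the width of the region (Lemmas 1 and 2 there; we follow the numbering of the arXiv version). Most of that proof is spent on paying this cost. It first treats tall trapezoids (Lemma 5). It then reaches flat ones through a self-similar family of nested trapezoids with a growing number of generations, followed by a second kind of coupling (Lemmas 6 and 7). Finally, it matches their shape with a quantitative estimate for the dynamics with boundary conditions (Lemmas 8 and 9).

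The point of the present paper is that there is no such cost if one lets the dynamics forget its initial state {\it twice in a row} (Lemma \ref{l:two}). The hierarchy of trapezoids, the counting of configurations and the matching of shapes all disappear. It is enough that four total variation distances be smaller than an absolute constant.

Three ideas are kept from \cite{Ber}: the tiling of space-time by triangles, the use of two scales near a boundary before invoking positive rates, and a first-moment bound at the end. As pointed out there, the second is akin to the argument of Martinelli, Olivieri and Schonmann \cite{MarOliSch}. It appears here, in a lighter form, in Lemma \ref{l:small}. We do not recover the bound $e^{-L^{1+o(1)}}$ obtained in \cite{Ber} for the non-coalescence of a single block, which is neither part of Theorem \ref{t:main} nor needed for it.

We claim no priority for Lemma \ref{l:two} itself, only for its use here. It is an averaged, non-reversible relative of the classical bound on the separation distance of a reversible chain at time $2t$ by the total variation distance at time $t$ (see \cite{AldDia} and \cite[Chapter 4]{AldFil}). For Markov random fields, related passages from weak mixing to ratio mixing, and to couplings of all boundary conditions, are found in \cite{Ale} and \cite{Spi}.

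\subsection{Organization of the paper}

Section \ref{s:couplings} proves the coupling lemma. Section \ref{s:triangles} describes the dynamics within triangles. Section \ref{s:proof} proves Theorem \ref{t:main} and Corollary \ref{c:perturb}. No result from the papers cited above is used.

\section{Couplings}\label{s:couplings}

Let $P$ be a Markov kernel from a finite set $E$ to a finite set $S$. A {\it coupling} of $P$ is a random map $\Psi:E\to S$ with $\Psi(e)\sim P(e,\cdot)$ for each $e$. The {\it Dobrushin coefficient} of $P$ is
$$\delta(P)=\max_{e,e'\in E}\dtv\big(P(e,\cdot),P(e',\cdot)\big)\le1 .$$
Recall that $\dtv(\nu,\nu')=1-\sum_y\min(\nu(y),\nu'(y))$ is the smallest probability of disagreement in a coupling of $\nu$ and $\nu'$. Coupling two steps in turn gives the usual inequality
\begin{equation}\label{e:submult}
\delta(PQ)\le\delta(P)\,\delta(Q).
\end{equation}

\begin{lemma}\label{l:two}
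Let $P$ be a kernel from $E$ to $S$ and $Q$ a kernel from $S$ to $S'$, all three sets being finite. Then $PQ$ has a coupling which is a constant map with probability at least $1-\delta(P)-\delta(Q)$.
\end{lemma}

\begin{proof}
Let $\nu$ be any row of $P$ and $\lambda$ any row of $Q$, and put $q(y,z)=\min(Q(y,z),\lambda(z))$. Since $0\le q(\cdot,z)\le\lambda(z)$, we have, for all $e$ and $z$,
$$PQ(e,z)\ \ge\ \sum_yP(e,y)q(y,z)\ \ge\ \sum_y\nu(y)q(y,z)-\delta(P)\lambda(z).$$
The right-hand side does not depend on $e$, so it is a lower bound for $g(z):=\min_ePQ(e,z)$. Summing over $z$, and using $\sum_zq(y,z)\ge1-\delta(Q)$, we get
$$\gamma:=\sum_zg(z)\ \ge\ 1-\delta(Q)-\delta(P).$$
For each $z$, let $\Psi\equiv z$ with probability $g(z)$. With the remaining probability $1-\gamma$, draw the values $\Psi(e)$ independently from the laws $(PQ(e,\cdot)-g)/(1-\gamma)$.
\end{proof}

\section{Triangles}\label{s:triangles}

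Fix an integer $h\ge1$ and let $L=4h$. For $0\le t\le L$, set
$$D_t=\intv{t}{2L-t},\qquad U_t=\intv{-t+1}{t-1}\qquad(\mbox{so that }U_0=\emptyset).$$
These are the rows, at time $t$, of a {\it downward} triangle $\nabla$ and of an {\it upward} triangle $\Delta$. Their translates by $2Lk$ in space are denoted by $\nabla_k$ and $\Delta_k$, and configurations on a translate are identified with configurations on the original. At each time $1\le t\le L$, the rows of all these triangles partition $\Z$ (see Fig. \ref{f:tile}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[gray!30] (-6,-2)--(-2,-2)--(-4,-4)--cycle;
\fill[gray!30] (2,-2)--(6,-2)--(4,-4)--cycle;
\draw (-8,0)--(8,0)--(4,-4)--(0,0)--(-4,-4)--cycle;
\draw[very thick] (-4,-4)--(4,-4);
\foreach \y/\lab in {0/0,1/h,2/2h,3/3h,4/L}{
  \draw[dotted] (-8.4,-\y)--(8,-\y);
  \node[left] at (-8.4,-\y) {\small $\lab$};}
\node at (-4,-0.5) {\small $\nabla_{-1}$};
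\node at (4,-0.5) {\small $\nabla_{0}$};
\node at (0,-2.5) {\small $\Delta_{0}$};
\node[above] at (-8,0) {\small $-2L$};
\node[above] at (0,0) {\small $0$};
\node[above] at (8,0) {\small $2L$};
\node[below] at (-4,-4) {\small $-L$};
\node[below] at (4,-4) {\small $L$};
\end{tikzpicture}
\caption{Time runs downward. The first two quarters of the time interval make the shaded parts coalesce. The last two then make the base of $\Delta_0$ coalesce.}
\label{f:tile}
\end{figure}

\subsection{Dynamics within a triangle}

\subsubsection{Downward case}
The neighbours of the sites of $D_{t+1}$ all lie in $D_t$. Hence the PCA induces a Markov chain on the successive spaces $\A^{D_t}$, the {\it downward chain}. Its kernel from time $t$ to time $t'$ is denoted by $G_{t,t'}$.

\subsubsection{Upward case}
To update the sites of $U_{t+1}$, one needs the states on $U_t$ and on $\partial_t=\{-t-1,-t,t,t+1\}$. A {\it boundary condition} is a sequence $\chi=(\chi_t)_{0\le t<L}$ with $\chi_t\in\A^{\partial_t}$. Using $\chi$ to supply the missing states, we get a Markov chain on the successive spaces $\A^{U_t}$, the {\it upward chain}. Its kernel $H^\chi_{t,t'}$ from time $t$ to time $t'$ depends only on $\chi_t,\ldots,\chi_{t'-1}$. As $U_0$ is empty, $H^\chi_{0,t}$ is simply a probability measure. For $t<L$ we have $\partial_t\subset(D_t-2L)\cup D_t$, so trajectories in $\nabla_{k-1}$ and $\nabla_k$ provide a boundary condition for $\Delta_k$.

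\medskip
The quantity on which the proof hinges is
\begin{equation}\label{e:eps}
\varepsilon(h)=\max\Big\{\delta(G_{0,h}),\ \delta(G_{h,2h}),\ \max_\chi\delta(H^\chi_{2h,3h}),\ \max_\chi\delta(H^\chi_{3h,4h})\Big\}.
\end{equation}

\subsection{The basic coupling}\label{ss:basic}

Let $(\Gamma_{x,t})$ be i.i.d.\ couplings of $\K$. By \eqref{e:rates}, we may choose each of them to be the constant map $w$ with probability at least $\kappa$. The PCA, and the two chains above, are realized by letting $\Gamma_{x,t}$ perform the update at site $x$ and time $t$.

In this realization, distinct triangles use disjoint families of maps $\Gamma_{x,t}$. The trajectory in $\nabla_k$ is a function of $X_0$ and of its own family, and the trajectory in $\Delta_k$ is a function of its boundary condition and of its own family. This proves the following {\it restriction property} of the PCA started from a fixed configuration:
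\begin{itemize}
\item[(R)] The trajectories in the triangles $\nabla_k$ are independent downward chains. Given all of them, the trajectories in the triangles $\Delta_k$ are independent upward chains, with boundary conditions read from $\nabla_{k-1}$ and $\nabla_k$.
\end{itemize}

For $I\subset\Z$, let $I^{(n)}$ be the set of sites within distance $n$ of $I$.

\begin{lemma}\label{l:local}
Assume \eqref{e:ergod}. Let $t+n\le L$, and let $I,J$ be such that $I^{(n)}$ and $J^{(n)}$ are disjoint subsets of $U_t$. Two upward chains, started at time $t$ from configurations that agree on $I^{(n)}$, can be coupled so as to agree on $I\cup J$ at time $t+n$ with probability at least $1-2a|J|e^{-bn}$.
\end{lemma}

\begin{proof}
In the basic coupling, the state on $I$ at time $t+n$ is computed from the state on $I^{(n)}$ at time $t$ and from maps attached to sites of $I^{(n)}$. The boundary condition is never used, so the computation is the same as for the PCA on $\Z$. The same holds for $J$. Thus, in each chain, the states on $I$ and on $J$ at time $t+n$ are independent. The two laws on $I$ are equal, and by \eqref{e:ergod} the two laws on $J$ are within distance $2a|J|e^{-bn}$. So the two laws on $I\cup J$ are within that distance as well. Couple them optimally, and sample the rest of each chain from its conditional law.
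\end{proof}

\section{Proof of the main results}\label{s:proof}

We first show that $\varepsilon(h)$ can be made small. Only two initial configurations are compared at a time.

\begin{lemma}\label{l:small}
For an exponentially ergodic PCA with positive rates, $\inf_h\varepsilon(h)=0$.
\end{lemma}

\begin{proof}
For an integer $s\geq 1$, set
$$m=s^2,\qquad \ell=m+s+1,\qquad N=\lceil s\,\kappa^{-8s-8}\rceil,\qquad h=N\ell,\qquad L=4h.$$
Since $\log L=O(s)$, for all large $s$ we have
\begin{equation}\label{e:half}
4aLe^{-bm}\le\tfrac12\qquad\mbox{and}\qquad 8ame^{-bs}\le\tfrac12 .
\end{equation}
We claim that then, for every $\chi$ and every $2h\le t\le L-\ell$,
\begin{equation}\label{e:round}
\delta(H^\chi_{t,t+\ell})\le1-\tfrac14\kappa^{8s+8}.
\end{equation}
Write $U_t=\intv{-r}{r}$, and note that $m+s\le r<L$. Take two upward chains with boundary condition $\chi$ and arbitrary states at time $t$. We couple them in three stages; if a stage fails, they continue independently.

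\smallskip
{\it The first $m$ steps.} Apply Lemma \ref{l:local} with $I=\emptyset$ and $J=\{|x|\le r-m\}$. By \eqref{e:half}, with probability at least $1/2$ the chains agree on $\{|x|\le r-m\}$ at time $t+m$.

\smallskip
{\it The next $s$ steps.} Now $U_{t+m}=\{|x|\le r+m\}$. Apply Lemma \ref{l:local} with
$$I=\{|x|\le r-m-s\},\qquad J=\{r-m+s<|x|\le r+m-s\}.$$
Here $I^{(s)}=\{|x|\le r-m\}$, $J^{(s)}\subset U_{t+m}\setminus I^{(s)}$, and $|J|\le4m$. By \eqref{e:half}, with conditional probability at least $1/2$ the chains agree on $I\cup J$ at time $t+m+s$. What remains of $U_{t+m+s}=\{|x|\le r+m+s\}$ consists of four intervals of $2s$ sites each.

\smallskip
{\it The last step.} Update both chains with the same maps $\Gamma$. As they share their boundary condition, they can only differ at sites within distance $1$ of the four intervals. There are at most $8s+8$ such sites. With probability at least $\kappa^{8s+8}$, the maps at all these sites are constant, and the two chains coincide on $U_{t+\ell}$. This proves \eqref{e:round}.

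\smallskip
By \eqref{e:submult} and \eqref{e:round}, the last two terms in \eqref{e:eps} are at most $(1-\frac14\kappa^{8s+8})^N\le e^{-s/4}$. By \eqref{e:ergod}, the first two are at most $2a(8h+1)e^{-bh}$. Both bounds tend to $0$ as $s\to\infty$.
\end{proof}

Next we build one layer of the flow, by applying Lemma \ref{l:two} once in each triangle. Exponential ergodicity is not assumed here. Let $\Lambda_k=\intv{2Lk-L}{2Lk+L}$.

\begin{lemma}\label{l:layer}
Let $h\ge1$, $L=4h$ and $\varepsilon=\varepsilon(h)$. There is a random map $\Phi:\A^\Z\to\A^\Z$, of the form required of $\Phi_0$ in Theorem \ref{t:main}(iii), such that $\Phi(\xi)$ is distributed as $X_L$ started from $X_0=\xi$ for every $\xi$, and
$$\P(\pi_{\Lambda_k}\circ\Phi\mbox{ is not constant})\le6\varepsilon\qquad\mbox{for all }k\in\Z.$$
\end{lemma}

\begin{proof}
We split each trajectory, and each boundary condition, into an {\it early} part (times $t<2h$) and a {\it late} part (times $t\ge2h$).

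\smallskip
{\it Downward triangle.} The kernel leading from an initial state $\zeta\in\A^{D_0}$ to the late part of the downward chain is $PQ$, where
$$P=G_{0,h},\qquad Q=G_{h,2h}R,$$
and $R$ generates the late part from the state at time $2h$. By \eqref{e:submult}, $\delta(P)$ and $\delta(Q)$ are at most $\varepsilon$. Take the coupling of $PQ$ given by Lemma \ref{l:two}. Then, for each $\zeta$, sample the early part of the chain started from $\zeta$ from its conditional law given the late part. We obtain a random map $\Psi$ such that $\Psi(\zeta)$ is a downward chain started from $\zeta$. With probability at least $1-2\varepsilon$, its late part does not depend on $\zeta$.

\smallskip
{\it Upward triangle.} Write $\chi=(\chi^-,\chi^+)$ for the early and late parts of a boundary condition, and fix $\chi^+$. The kernel $\chi^-\mapsto H^\chi_{0,L}$ is $PQ$, where now
$$P=R'H^{\chi^+}_{2h,3h},\qquad Q=H^{\chi^+}_{3h,4h},$$
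and $R'$ is the kernel $\chi^-\mapsto H^{\chi^-}_{0,2h}$. Again $\delta(P)$ and $\delta(Q)$ are at most $\varepsilon$. Apply Lemma \ref{l:two}, independently for each value of $\chi^+$. We obtain a random map $\Theta$ such that $\Theta(\chi)\sim H^\chi_{0,L}$. For each fixed $\chi^+$, the map $\Theta(\cdot,\chi^+)$ is constant with probability at least $1-2\varepsilon$.

\smallskip
{\it The map $\Phi$.} Let $V_y=(\Psi_y,\Theta_y)$, $y\in\frac12\Z$, be i.i.d.\ copies of $(\Psi,\Theta)$. Given $\xi$, fill each $\nabla_k$ by applying $\Psi_{k+1/2}$ to the restriction of $\xi$ to $\intv{2Lk}{2L(k+1)}$. Then fill the last row of each $\Delta_k$ by applying $\Theta_k$ to the boundary condition read from $\nabla_{k-1}$ and $\nabla_k$. Let $\Phi(\xi)$ be the resulting configuration at time $L$. By (R), it is distributed as $X_L$ started from $\xi$.

The block $\Lambda_k$ consists of the last row of $\Delta_k$ and of the tips of $\nabla_{k-1}$ and $\nabla_k$. Hence $\pi_{\Lambda_k}(\Phi(\xi))$ is a function, the same for all $k$, of $V_{k-1/2}$, $V_k$, $V_{k+1/2}$ and $\pi_{\intv{2L(k-1)}{2L(k+1)}}(\xi)$. This is the form required in (iii).

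With probability at least $1-4\varepsilon$, the late parts of both $\Psi_{k-1/2}$ and $\Psi_{k+1/2}$ are constant. On this event, the two tips and the late boundary condition $\chi^+$ of $\Delta_k$ do not depend on $\xi$, and are determined by $V_{k-1/2}$ and $V_{k+1/2}$. Since $\Theta_k$ is independent of these two variables, $\Theta_k(\cdot,\chi^+)$ is constant with conditional probability at least $1-2\varepsilon$. When all this occurs, $\pi_{\Lambda_k}\circ\Phi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:small}, there are $h\geq 1$ and $\rho\in(0,1)$ with $18\,\varepsilon(h)\le\rho$. Let $\Phi_0,\Phi_1,\ldots$ be independent copies of the map of Lemma \ref{l:layer}. By the Markov property they form a CFTP flow with $t_n=-nL$, and (ii) and (iii) hold. Set $p_0=1$ and, for $n\geq 1$,
$$p_n=\sup_k\P\big(\pi_{\Lambda_k}\circ\Phi_0\circ\cdots\circ\Phi_{n-1}\mbox{ is not constant}\big).$$
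By (iii), $\pi_{\Lambda_k}\circ\Phi_0$ reads its argument only on $\Lambda_{k-1}\cup\Lambda_k\cup\Lambda_{k+1}$. So the event above requires both that $\pi_{\Lambda_k}\circ\Phi_0$ is not constant, and that $\pi_{\Lambda_j}\circ\Phi_1\circ\cdots\circ\Phi_{n-1}$ is not constant for some $j\in\{k-1,k,k+1\}$. These two events are independent, whence
$$p_n\le6\varepsilon(h)\cdot3p_{n-1}\le\rho\,p_{n-1}.$$
Every site lies in some block $\Lambda_k$, so $\P(T_x>n)\le p_n\le\rho^n$ for all $x$ and $n$. This gives (i) with $c=1/\rho$ and $d=\log(1/\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:perturb}]
The condition is necessary by Lemma \ref{l:small}. Conversely, if $\varepsilon(h)<1/18$, the preceding proof gives a flow with $p_n\le\rho^n$. The PCA is a Feller chain on a compact space, so it has an invariant measure $\mu$. Given $t$ and an initial configuration, let $n=\lfloor t/L\rfloor$. Apply $\Phi_0\circ\cdots\circ\Phi_{n-1}$ to a copy of $X_{t-nL}$ and to a sample of $\mu$, both independent of the flow. The results are distributed as $X_t$ and according to $\mu$ respectively, and they differ on $I$ with probability at most $|I|\rho^n$. This proves \eqref{e:ergod}.

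Finally, for fixed $h$, the entries of the matrices in \eqref{e:eps} are polynomials in the entries of $\K$, so $\varepsilon(h)$ is continuous in $\K$. The strict inequalities $\varepsilon(h)<1/18$ and \eqref{e:rates} therefore persist under small perturbations.
\end{proof}

\end{document}
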